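\documentclass{article}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Sharp Entropy Bounds for Codimension-two\\[4pt] Braneworlds and Stationary Universes}

\vspace*{0.4in}
{\large\bf Abstract}
\end{center}

The no-boundary entropy of a 2-codimensional braneworld with a static vacuum seed is shown to be at most $(1-\sigma_{\max}/2\pi)N$. Here $N$ is the de Sitter entropy and $\sigma_{\max}$ is the largest tension. The bound is sharp, and it holds for any dimension, any number of branes and tensions of either sign. Such a braneworld can therefore violate the ``$N$-bound'' only if all its tensions are negative. In four dimensions we also consider stationary universes with bifurcate horizons, one of them cosmological, and arbitrary matter obeying the dominant energy condition. We prove, with no spatial symmetry and for any number of black holes, that the total horizon area is at most $12\pi/\Lambda$. If the generalized covariant entropy bound holds, then horizon and matter entropy together do not exceed $N$.

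\vspace*{0.2in}
\noindent PACS number(s): 04.50.+h; 04.70.Dy; 04.20.Gz; 98.80.Qc

\vspace*{0.4in}

In a braneworld, ordinary matter lives on a submanifold of a larger spacetime [1]. Codimension two is a special case, since the tension of the brane merely removes a wedge from the transverse plane. In the no-boundary universe [2], such a world is created from a compact instanton with conical singularities. At the $WKB$ level its entropy is the negative of the Euclidean action.

Wu [3] computed this action for Schwarzschild-like and Kerr-like instantons with two branes, and found the entropy to be unbounded. He concluded that the $N$-bound fails even in four dimensions. This conjecture [4] says that the observable entropy of an $n$-dimensional universe with cosmological constant $\Lambda>0$ is at most
\begin{equation}
N=\frac{\ell^{n-2}\Omega_{n-2}}{4},\qquad \ell^2=\frac{(n-1)(n-2)}{2\Lambda},
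\end{equation}
where $\Omega_d$ is the volume of the unit $d$-sphere. Bousso derived it from entropy bounds under spherical symmetry [4]. For $n>4$ it is violated by product spaces with flux [5].

Spherical symmetry is now known to be a serious restriction, even in equilibrium. Static and spinning binaries in de Sitter space have been found numerically [6], and static vacuum solutions with arbitrarily many black holes have been constructed [7].

Several area estimates are available for $n=4$ without spatial symmetry. A connected static vacuum horizon has area at most $12\pi/\Lambda$ [8]. For several static horizons there are bounds on individual areas and on weighted averages [8][9]. In electrostatic solutions an unstable horizon has index one and is larger than all the others together [10]. With the standard estimate for index one spheres, this bounds the total area by $24\pi/\Lambda$, twice the conjectured value. Maeda, Koike, Narita and Ishibashi [11] reached $12\pi/\Lambda$ without stationarity, but for a single black hole, and assuming that special foliations exist along which a quasi-local energy is monotonic.

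In this letter we first extend the action of [3] to all static seeds and find its exact upper bound in terms of the tensions. This also proves the $N$-bound for static vacuum universes in every dimension. We then prove the 4-dimensional $N$-bound for stationary universes with a cosmological horizon, allowing matter and rotation.

Let $n\geq4$ and set the Newton constant to $1$. For a closed Euclidean bulk $M$ with branes $B_i$ of areas $A_i$, the action in the normalization of [3] is
\begin{equation}
I=-\frac{1}{16\pi}\int_M(R-2\Lambda)+\frac{1}{8\pi}\sum_i\sigma_iA_i .
\end{equation}
On a solution the deficit angle at $B_i$ equals the tension $\sigma_i$. The curvature $R$ then contains $2\sigma_i$ times a transverse delta function, which cancels the brane term. Elsewhere $R-2\Lambda=2(n-1)/\ell^2$, so
\begin{equation}
-I=\frac{n-1}{8\pi\ell^2}\,{\rm Vol}(M). \label{vol}
\end{equation}

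We first consider the general static instanton
\begin{equation}
ds^2=V^2d\psi^2+h_{ab}dx^adx^b,\qquad \psi\sim\psi+\beta . \label{static}
\end{equation}
Here $h$ and $V$ are smooth on a compact connected $(n-1)$-manifold $\Sigma$. The function $V$ is positive inside and vanishes on the nonempty boundary, whose components are the branes $B_i$. The Schwarzschild-like instanton is a special case. The vacuum Einstein equations are the equality cases of
\begin{equation}
{}^hR_{ab}-\frac{\nabla_a\nabla_bV}{V}\geq\frac{n-1}{\ell^2}h_{ab},\qquad
-\nabla^2V\leq\frac{n-1}{\ell^2}V . \label{field}
\end{equation}
They give $\nabla_a\nabla_bV=0$ on the boundary. Hence each $B_i$ is totally geodesic and has a constant surface gravity $\kappa_i=|\nabla V|$, which is positive by the Hopf lemma. The tensions are
\begin{equation}
\sigma_i=2\pi-\kappa_i\beta . \label{tension}
\end{equation}
Integrating the second relation in (\ref{field}), one finds
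\begin{equation}
\sum_i\kappa_iA_i\leq\frac{n-1}{\ell^2}\int_\Sigma V, \label{smarr}
\end{equation}
with equality in vacuum. Thus (\ref{vol}) becomes
\begin{equation}
-I=\frac{\beta}{8\pi}\sum_i\kappa_iA_i , \label{action}
\end{equation}
which extends the two-brane formula of [3].

To bound the integral in (\ref{smarr}) we use weighted volume comparison [12], with the center placed on a brane. Choose any brane $B_j$ and a point $o$ on it. Since $\partial\Sigma$ is totally geodesic, the double of $\Sigma$ has a $C^2$ metric. Join $o$ to an interior point of $\Sigma$ by a shortest path in the double, and reflect the path into $\Sigma$. It is still shortest, so it is a geodesic. A geodesic tangent to $\partial\Sigma$ stays in $\partial\Sigma$. The path therefore leaves the boundary transversally at $o$ and never touches it again.

Up to a set of measure zero, $\Sigma$ is thus covered by geodesic polar coordinates $(r,\omega)$ about $o$. The direction $\omega$ makes an angle $\vartheta<\pi/2$ with the inward normal, and $0<r<r_\omega$, where $r_\omega$ is the distance at which the geodesic reaches the boundary or ceases to be shortest. Write the volume element as $J\,dr\,d\omega$, and put $H=J'/J$ and $v=V'/V$, with a prime for $\partial_r$. The Riccati equation and (\ref{field}) give
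\begin{equation}
(H+v)'\leq-\frac{H^2}{n-2}-v^2-\frac{n-1}{\ell^2}
\leq-\frac{(H+v)^2}{n-1}-\frac{n-1}{\ell^2}. \label{riccati}
\end{equation}
Near $o$ one has $J\sim r^{n-2}$ and $V\sim\kappa_jr\cos\vartheta$. Define $y$ by $VJ=\kappa_j\,y^{n-1}\cos\vartheta$. Then $y(0)=0$, $y'(0)=1$, and (\ref{riccati}) reads $y''\leq-y/\ell^2$. By Sturm comparison $r_\omega\leq\pi\ell$ and $y\leq\ell\sin(r/\ell)$. The integral of $\cos\vartheta$ over the inward directions is $\Omega_{n-3}/(n-2)$, so
\begin{equation}
\int_\Sigma V\leq\kappa_j\frac{\Omega_{n-3}}{n-2}\,\ell^n\int_0^\pi\sin^{n-1}x\,dx
=\kappa_j\frac{\ell^n\Omega_{n-2}}{n-1}.
\end{equation}
We are free to take the brane with the smallest surface gravity. From (\ref{smarr}) it follows that
\begin{equation}
\sum_i\kappa_iA_i\leq4N\kappa_{\min}. \label{weighted}
\end{equation}

Equality requires $r_\omega=\pi\ell$ and $y=\ell\sin(r/\ell)$ for almost every $\omega$. This then holds for every $\omega$, because a limit of shortest paths is shortest. Both steps of (\ref{riccati}) are now equalities, so $v$ and all principal curvatures of the geodesic spheres equal $\ell^{-1}\cot(r/\ell)$. Hence $\Sigma$ is the round hemisphere, with $V=\kappa_j\ell\sin(r/\ell)\cos\vartheta$.

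Combining (\ref{tension}), (\ref{action}) and (\ref{weighted}), we obtain the first result. {\it The entropy of every vacuum braneworld with a seed of the form (\ref{static}) satisfies}
\begin{equation}
-I\leq\left(1-\frac{\sigma_{\max}}{2\pi}\right)N . \label{first}
\end{equation}
{\it For each $\sigma_{\max}<2\pi$, equality holds only for the round $n$-sphere with a single conical brane of that tension.}

The entropy can exceed $N$ only if every tension is negative. The growth found in [3] occurs as $\beta\to\infty$, and by (\ref{tension}) all tensions then tend to $-\infty$. On the other hand, one brane of tension $\sigma>0$ suppresses the creation probability $e^{-I}$, relative to de Sitter space, by at least the factor $e^{-N\sigma/2\pi}$, whatever the other branes may be.

If all $\kappa_i$ coincide, the instanton can be made regular and (\ref{weighted}) reduces to the classical theorem of Bishop (compare [13]). If no tension is negative, (\ref{first}) also follows from the Bishop-Gromov inequality for stratified spaces with cone angles at most $2\pi$ [14], applied to (\ref{vol}) at a point of the heaviest brane. That route needs no Killing vector, so it covers the Kerr-like seeds whenever their identifications produce such a space.

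One can also continue $\psi$ to real time, so that the $B_i$ become the horizons of a static universe. The derivation of (\ref{weighted}) used only the inequalities (\ref{field}) and regular nondegenerate horizons. It therefore allows, for example, a perfect fluid with $0\leq p\leq\rho$. For these universes, in any dimension,
\begin{equation}
\frac14\sum_iA_i\leq N-\frac14\sum_i\left(\frac{\kappa_i}{\kappa_{\min}}-1\right)A_i\leq N, \label{staticN}
\end{equation}
and only de Sitter space reaches $N$. The horizons need not have a common temperature.

Now we turn to four dimensions, where $N=3\pi/\Lambda$, and admit rotation and general matter. Branes are treated as smooth matter of finite thickness. The inequalities (\ref{field}) fail already for a Maxwell field, so we shall work directly in Lorentzian signature.

Let the spacetime be smooth, oriented and globally hyperbolic, with $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$, and let $T_{ab}$ obey the dominant energy condition. The observer follows a future directed timelike orbit $\gamma(t)$ of a one-parameter isometry group $\phi_t$. Write ${\cal P}=I^-(\gamma)$ and ${\cal F}=I^+(\gamma)$, so that the observable region is $W={\cal P}\cap{\cal F}$. We call this a {\it stationary universe} if it has bifurcate horizons in the following sense.

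(i) The set $B=\partial{\cal P}\cap\partial{\cal F}$ is a smooth closed spacelike surface, with future null normals $k$ and $\bar k$ normalized by $k\cdot\bar k=-1$.

(ii) For all $q\in B$ and $\lambda>0$, the point $\eta_q(\lambda)=\exp_q(\lambda k)$ lies in $\partial{\cal P}\cap{\cal F}$, and $\exp_q(-\lambda\bar k)$ lies in $\partial{\cal F}\cap{\cal P}$. These points form null hypersurfaces ${\cal H}^+$ and ${\cal H}^-$ of zero expansion.

This is the usual structure of nondegenerate Killing horizons, as in the Kerr-Newman-de Sitter family and the solutions of [7]. The components $B_i$ of $B$ may have different surface gravities and angular velocities. We denote areas by $|\cdot|$ and put
\begin{equation}
S=\frac{|B|}{4}+S_m . \label{S}
\end{equation}

The argument below has two readings. In the first, $S_m=0$, and the result is purely geometric, with no further assumption. In the second, $S_m$ is the entropy of matter, which we take to be conserved along inextendible timelike world lines that stay in $W$ and have the same past as $\gamma$. In this reading only, we assume the generalized covariant entropy bound [15]. It states that the entropy crossing a light-sheet, that is, a family of nonexpanding light rays orthogonal to a surface, is at most a quarter of the initial area minus a quarter of the final area.

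We need some standard causal theory [16]. A causal curve between two points of $\partial{\cal P}$ lies in $\partial{\cal P}$ and is an unbroken null geodesic. The same is true of $\partial{\cal F}$. A causal curve between two points of $B$ would then lie in the spacelike surface $B$, so there is none. A causal curve from $q'\in B$ to a point of $\eta_q$ can be prolonged along $\eta_q$, and so belongs to the same geodesic as $\eta_q$. Therefore
\begin{equation}
J^+(q')\cap\eta_q\neq\emptyset\quad\Longrightarrow\quad q'=q\qquad(q,q'\in B). \label{causal}
\end{equation}
The time reverse of this statement holds for the generators of ${\cal H}^-$.

If $B$ is displaced by $-\epsilon u\bar k$, the expansion along its other null normal becomes $\epsilon Lu+O(\epsilon^2)$, where [17]
\begin{equation}
Lu=-\nabla^2u+2s\cdot\nabla u+cu,\qquad
c=K+\nabla\cdot s-|s|^2-\Lambda-8\pi T_{ab}k^a\bar k^b . \label{L}
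\end{equation}
From here on $\nabla$ refers to $B$, $K$ is its Gauss curvature, and $s$ is the connection form of its normal bundle. Let $D\subset B$ be a compact connected domain with smooth, possibly empty, boundary. The Dirichlet problem for $L$ on $D$ has a real principal eigenvalue $\mu(D)$. Its eigenfunction $u_0$ is positive inside $D$ and has nonzero gradient on $\partial D$ [17][18].

We call a horizon {\it cosmological} if $\mu(B_i)<0$. In a static universe this means that it is an unstable minimal surface, as is the outer horizon of Schwarzschild-de Sitter space.

The first step is to show that a domain with $\mu(D)<0$ must be large. Put $u=u_0+\delta u_0^2$ and $\mu=\mu(D)$. Then
\begin{equation}
Lu=u_0\,[\mu+\delta(2\mu-c)u_0]-2\delta|\nabla u_0|^2 ,
\end{equation}
which for small $\delta>0$ is strictly negative on $D$, including its boundary. Slide $D$ down the past horizon to
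\begin{equation}
D_\epsilon=\{\exp_q(-\epsilon u(q)\bar k):\ q\in D\}.
\end{equation}
For small $\epsilon>0$ this is a spacelike surface with boundary $\partial D$ and with interior in ${\cal H}^-$. One of its future null normals is tangent to ${\cal H}^-$. The other has strictly negative expansion. By a {\it ray} we shall mean a geodesic leaving the interior of $D_\epsilon$ along this second normal.

The set $J^+(D_\epsilon)$ is closed. Each point $z\notin D_\epsilon$ of its boundary $Z$ is reached from $D_\epsilon$ by a null geodesic in $Z$. If this geodesic starts in the interior of $D_\epsilon$, it is orthogonal to $D_\epsilon$ and has no focal point before $z$ [16]. If it starts on $\partial D$ or along ${\cal H}^-$, then $z\in{\cal H}^-\cup J^+(D)$. Hence every point of $Z$ outside ${\cal H}^-\cup J^+(D)$ lies on a ray, with no earlier focal point.

Take $q\in B\setminus D$. By the time reverse of (\ref{causal}), the generator $\eta_q$ starts outside $J^+(D_\epsilon)$. Stationarity forces it to enter this set. Indeed, an interior point $x$ of $D_\epsilon$ lies in ${\cal P}$, so $\gamma(t_0)\in I^+(x)$ for some $t_0$. The compact section $C=\{\eta_{q'}(1):q'\in B\}$ lies in ${\cal F}$, so $C\subset I^+(\gamma(t_1))$ for some $t_1$. Then $\phi_{t_0-t_1}(C)\subset I^+(x)$. The isometries permute the generators of ${\cal H}^+$, so this translated section meets all of them.

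Thus $\eta_q$ meets $Z$ at a point $z\in{\cal H}^+$. This point is not in ${\cal H}^-\subset{\cal P}$, and by (\ref{causal}) it is not in $J^+(D)$. So $z$ lies on a ray. The ray is transverse to ${\cal H}^+$. Otherwise it would coincide with $\eta_q$ and, having started in ${\cal P}$, would pass through $q\notin J^+(D_\epsilon)$.

A ray that crosses ${\cal H}^+$ transversally meets $\partial{\cal P}$ nowhere else, since a second meeting would give a broken causal curve between two points of $\partial{\cal P}$. Send the starting point of such a ray to the base point of the generator which it crosses. By the implicit function theorem this defines a smooth map $\Phi$ from an open part of $D_\epsilon$ to $B$. We have just shown that every point of $B\setminus D$ is the image of a ray with no focal point before the crossing.

At the crossing the rays and the horizon have a common cross section. Along ${\cal H}^+$ its area element is constant. Along a ray without an earlier focal point it does not increase, by the Raychaudhuri equation and the energy condition. For these rays the Jacobian of $\Phi$ is at most $1$ in absolute value, and so
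\begin{equation}
|B\setminus D|\leq|D_\epsilon| . \label{area}
\end{equation}

The same rays sweep through all the matter. Each of its world lines enters $I^+(D_\epsilon)$, because its past is ${\cal P}$. By global hyperbolicity it lies outside $J^+(D_\epsilon)$ at early times. It therefore crosses $Z$, and does so on a ray, since $W$ is disjoint from ${\cal H}^-\cup J^+(D)$. Stop each ray when it leaves $Z$ or reaches $\partial{\cal P}$. This gives a light-sheet which is crossed by all of $S_m$ and has final area at least $|B\setminus D|$. In the second reading, (\ref{area}) is thus strengthened to
\begin{equation}
|B\setminus D|+4S_m\leq|D_\epsilon| .
\end{equation}
Adding $|D|$ and letting $\epsilon\to0$, we find in both readings
\begin{equation}
\mu(D)<0\quad\Longrightarrow\quad|D|\geq2S . \label{half}
\end{equation}
In static solutions the rays project to the normal flow with speed $V$, which was applied to minimal surfaces in [9][10]. For a whole horizon of an electrostatic solution, with $S_m=0$, (\ref{half}) was proved by de Farias [10] by area minimization. The sharp constant will come from applying it to a part of a horizon.

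The second step is to show that a geodesic disc inside a domain with $\mu(D)\geq0$ must be small. Following Galloway and Schoen [19], put $Y=s-\nabla\ln u_0$. The eigenvalue equation becomes
\begin{equation}
\mu(D)=\nabla\cdot Y-|Y|^2+K-\Lambda-8\pi T_{ab}k^a\bar k^b .
\end{equation}
Multiply by $f^2$, where $f$ is Lipschitz with support in the interior of $D$, and integrate by parts. Since $-2fY\cdot\nabla f-f^2|Y|^2\leq|\nabla f|^2$, the rotation drops out, and $\mu(D)\geq0$ implies
\begin{equation}
\int(\Lambda+8\pi T_{ab}k^a\bar k^b)f^2\leq\int(|\nabla f|^2+Kf^2). \label{stable}
\end{equation}
With $D=B_i$ and $f=1$, the Gauss-Bonnet theorem gives the known bound $|B_i|\leq4\pi/\Lambda$ [20]. Any larger horizon is automatically cosmological.

Suppose that there is a cosmological horizon $B_c$. By (\ref{half}), $|B_c|\geq2S$. Fix a point $o\in B_c$, and let $r$ be the distance from $o$ within $B_c$. Let $a(r)$ be the area of the geodesic disc of radius $r$, and $\Gamma(r)$ the integral of $K$ over it. Choose any $a_0$ with $0<a_0<2S$, and define $r_0$ by $a(r_0)=a_0$. The closed disc of radius $r_0$ lies in the interior of a smooth connected domain $D$ with $|D|<2S$. By (\ref{half}) this domain has $\mu(D)\geq0$, so (\ref{stable}) applies to
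\begin{equation}
f=\max\left(1-\frac{a(r)}{a_0},\,0\right).
\end{equation}
Radial test functions are a familiar tool for stable minimal surfaces [21]. The useful feature of this one is that it is linear in the enclosed area.

We use the theorem of Fiala and Hartman [22], which holds beyond the cut locus. The function $a$ is absolutely continuous, and its derivative agrees almost everywhere with a function $b\geq0$ of bounded variation, the length of the geodesic circle. One has $b(0)=0$ and, as measures, $db\leq(2\pi\chi-\Gamma)dr$, where $\chi$ is the Euler characteristic of the disc. Our discs are connected and have nonempty boundary, so $\chi\leq1$, and
\begin{equation}
d(b^2)\leq2b\,(2\pi-\Gamma)\,dr\qquad(0\leq r\leq r_0). \label{fiala}
\end{equation}
Since $f'=-b/a_0$, the coarea formula and an integration by parts give
\begin{equation}
\int f^2=\frac{a_0}{3},\qquad
\int|\nabla f|^2=\frac{1}{a_0^2}\int_0^{r_0}b^3dr,\qquad
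\int Kf^2=\frac{2}{a_0}\int_0^{r_0}fb\,\Gamma\,dr .
\end{equation}
Now multiply (\ref{fiala}) by $f$ and integrate. Using $\int_0^{r_0}fb\,dr=a_0/2$, one obtains
\begin{equation}
a_0\int|\nabla f|^2=\int_0^{r_0}f\,d(b^2)\leq2\pi a_0-a_0\int Kf^2 .
\end{equation}
The right hand side of (\ref{stable}) is therefore at most $2\pi$, whatever the shape of the horizon, and
\begin{equation}
\frac{\Lambda a_0}{3}+8\pi\int T_{ab}k^a\bar k^bf^2\leq2\pi .
\end{equation}

Letting $a_0\to2S$, we obtain the second result. {\it In a 4-dimensional stationary universe with a cosmological horizon $B_c$, for every point $o\in B_c$,}
\begin{equation}
S\leq\left(1-\frac{\sigma(o)}{2\pi}\right)N\leq N, \label{second}
\end{equation}
{\it where}
\begin{equation}
\sigma(o)=8\pi\int_{a(r)<2S}T_{ab}k^a\bar k^b\left(1-\frac{a(r)}{2S}\right)^2\geq0 .
\end{equation}
{\it In particular, the total area of all horizons is at most $12\pi/\Lambda$. If the generalized covariant entropy bound holds, (\ref{second}) is valid with the matter entropy included.}

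De Sitter space saturates (\ref{second}). For a thin brane of tension $\sigma$ piercing the horizon at $o$, the density $8\pi T_{ab}k^a\bar k^b$ is concentrated near $o$ and has integral $\sigma$. Thus $\sigma(o)$ is a smeared tension, and (\ref{second}) has the same form as the Euclidean bound (\ref{first}).

The dimension is essential. The spaces $dS_p\times S^q$ of [5], with $p>2$, are static, have a cosmological horizon and obey the dominant energy condition, yet their entropy is unbounded. Nor does (\ref{second}) follow from the constraint equations alone. Brendle, Marques and Neves [23] found a metric on the 3-dimensional hemisphere with scalar curvature greater than $6$, whose boundary is a totally geodesic unit sphere. A slight dilation gives time symmetric data with positive energy density and a minimal boundary of area greater than $12\pi/\Lambda$. By (\ref{second}), that boundary cannot be the surface $B$ of a stationary universe obeying the dominant energy condition.

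If no horizon is cosmological, each has area at most $4\pi/\Lambda$, and the bound $12\pi/\Lambda$ still holds for up to three horizons. For more, we have proved it only for the static universes covered by (\ref{staticN}). We have not bounded the matter entropy in the absence of a cosmological horizon, and we have not treated degenerate horizons or time dependent universes.

The 4-dimensional violation found in [3] is therefore of a different kind from the higher dimensional ones of [5]. It depends on negative tension. With the dominant energy condition, no stationary arrangement of branes, fields and black holes inside a cosmological horizon has more horizon entropy than empty de Sitter space.

\vspace*{0.3in}
\noindent{\bf References:}
\vspace*{0.1in}

1. N. Arkani-Hamed, S. Dimopoulos and G. Dvali, {\it Phys. Lett.} {\bf B}\underline{429}, 263 (1998); L. Randall and R. Sundrum, {\it Phys. Rev. Lett.} \underline{83}, 4690 (1999); J.W. Chen, M.A. Luty and E. Ponton, {\it JHEP} \underline{0009}, 012 (2000).

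2. J.B. Hartle and S.W. Hawking, {\it Phys. Rev.} {\bf D}\underline{28}, 2960 (1983).

3. Z.C. Wu, {\it No-boundary Codimension-two Braneworld}, hep-th/0405249.

4. T. Banks, hep-th/0007146; R. Bousso, {\it JHEP} \underline{0011}, 038 (2000).

5. R. Bousso, O. DeWolfe and R.C. Myers, {\it Found. Phys.} \underline{33}, 297 (2003).

6. O.J.C. Dias, G.W. Gibbons, J.E. Santos and B. Way, {\it Phys. Rev. Lett.} \underline{131}, 131401 (2023); O.J.C. Dias, J.E. Santos and B. Way, {\it Phys. Rev. Lett.} \underline{133}, 191401 (2024).

7. P.G. LeFloch and L. Rozoy, arXiv:2610.34555 and arXiv:2611.31019; S. McCormick, arXiv:2612.13691.

8. W. Boucher, G.W. Gibbons and G.T. Horowitz, {\it Phys. Rev.} {\bf D}\underline{30}, 2447 (1984); Y. Shen, {\it Proc. Amer. Math. Soc.} \underline{125}, 901 (1997).

9. L. Ambrozio, {\it J. Diff. Geom.} \underline{107}, 1 (2017); see also S. Borghini and L. Mazzieri, arXiv:1711.07024.

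10. T. Cruz, V. Lima and A. de Sousa, {\it J. Diff. Geom.} \underline{128}, 583 (2024); R.R. de Farias, arXiv:2611.32478.

11. K. Maeda, T. Koike, M. Narita and A. Ishibashi, {\it Phys. Rev.} {\bf D}\underline{57}, 3503 (1998); see also T. Shiromizu, K. Nakao, H. Kodama and K. Maeda, {\it Phys. Rev.} {\bf D}\underline{47}, R3099 (1993).

12. Z. Qian, {\it Quart. J. Math.} \underline{48}, 235 (1997).

13. G.W. Gibbons, S.A. Hartnoll and C.N. Pope, {\it Phys. Rev.} {\bf D}\underline{67}, 084024 (2003).

14. J. Bertrand, C. Ketterer, I. Mondello and T. Richard, {\it Ann. Inst. Fourier} \underline{71}, 123 (2021).

15. R. Bousso, {\it JHEP} \underline{9907}, 004 (1999); E.E. Flanagan, D. Marolf and R.M. Wald, {\it Phys. Rev.} {\bf D}\underline{62}, 084035 (2000).

16. S.W. Hawking and G.F.R. Ellis, {\it The Large Scale Structure of Space-Time}, Cambridge University Press (1973), Chapters 4 and 6.

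17. L. Andersson, M. Mars and W. Simon, {\it Adv. Theor. Math. Phys.} \underline{12}, 853 (2008).

18. L.C. Evans, {\it Partial Differential Equations}, American Mathematical Society (1998), Sections 6.4 and 6.5.

19. G.J. Galloway and R. Schoen, {\it Commun. Math. Phys.} \underline{266}, 571 (2006).

20. S.A. Hayward, T. Shiromizu and K. Nakao, {\it Phys. Rev.} {\bf D}\underline{49}, 5080 (1994).

21. A.V. Pogorelov, {\it Soviet Math. Dokl.} \underline{24}, 274 (1981); T.H. Colding and W.P. Minicozzi II, {\it Int. Math. Res. Not.} \underline{2002}, 291 (2002); M. Reiris, arXiv:1002.3274.

22. F. Fiala, {\it Comment. Math. Helv.} \underline{13}, 293 (1941); P. Hartman, {\it Amer. J. Math.} \underline{86}, 705 (1964); K. Shiohama, T. Shioya and M. Tanaka, {\it The Geometry of Total Curvature on Complete Open Surfaces}, Cambridge University Press (2003), Chapter 4.

23. S. Brendle, F.C. Marques and A. Neves, {\it Invent. Math.} \underline{185}, 175 (2011).

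\end{document}
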